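\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\bu}{\mathbf u}
\numberwithin{equation}{section}

\begin{document}
\title{Smooth solutions for Merton's equation in incomplete markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bellman equation of Merton's consumption and investment problem in an incomplete market driven by finitely many stochastic factors. The utility may be any smooth function whose relative risk aversion is bounded away from zero and has bounded derivatives of all orders in log-wealth. No homogeneity and no ellipticity are assumed. For smooth coefficients with bounded volatility, interest rate and market price of risk, we prove that the value function is $C^\infty$ on every finite horizon. A partial Legendre transform in the wealth variable moves the nonlinearity from the traded noise to the untraded noise. The proof rests on a mixed Hessian estimate and a H\"older estimate for second derivatives, both independent of a parabolic regularization. As a consequence, Merton's feedback formula is smooth and gives the unique optimal strategy. We also show that the dual value function is smooth and that the dual optimizer is an equivalent martingale measure.
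\end{abstract}

\tableofcontents

\section{Introduction}

The consumption and investment problem of Merton \cite{M71,M73} is a basic model of stochastic control. Its optimal strategy is written in terms of second derivatives of the value function, so it rests on the regularity of a fully nonlinear degenerate parabolic equation. Two cases are well understood. In a complete market, a Legendre transform makes the equation linear (\cite{KLS}, \cite{CH}). For homogeneous utilities, the wealth variable separates and a semilinear equation remains (\cite{Z01}, \cite{Ph}, \cite{FH}).

For a general utility in an incomplete market, convex duality produces an optimal strategy (\cite{HP}, \cite{KLSX}, \cite{KSch}), but only partial regularity is known. Kramkov and S\^irbu \cite{KSi} proved two-times differentiability in the wealth variable, and Mostovyi and S\^irbu \cite{MS} obtained second-order expansions under perturbations of the model. Nadtochiy and Zariphopoulou \cite{NZ} characterized the marginal value in a one-factor model as a viscosity solution. For utilities on the whole real line, Fromm and Imkeller \cite{FI} solved the forward-backward system of \cite{HHIRZ} with a Lipschitz decoupling field. Classical solvability and the verification of the feedback formula are posed as open problems in Zariphopoulou's survey \cite{Z09}, and smoothness is taken as a hypothesis in works such as \cite{FSZ}. To our knowledge these problems have remained open, even for one stock, one factor and a sum of two power utilities.

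This paper solves both problems under the assumptions (A1) and (A2) below. One motivation is the work of Ghosh, Jin, Wang and Xu \cite{GJWX} on geodesics for complex Hessian equations. Their equation involves the Hessian through a Schur complement. They pass to a partial Legendre transform $\psi$ and bound the quotient $|\partial\psi_p|^2/|\psi_{pp}|$ uniformly along a regularization. Merton's equation contains the same Schur complement, but only in the traded directions.

Let $W=(W^1,W^2)$ be a Brownian motion in $\RR^{m_1}\times\RR^{m_2}$, of which only $W^1$ is traded. The factor $Y\in\RR^d$ and the wealth $X>0$ start from $y$ and $x$ at time $t$ and solve
\begin{equation}\label{e:state}
\begin{aligned}
dY&=b(Y)\,ds+\sigma_1(Y)\,dW^1+\sigma_2(Y)\,dW^2,\\
dX&=X\big(r(Y)+\pi\cdot\lambda(Y)-\gamma\big)ds+X\pi\cdot dW^1.
\end{aligned}
\end{equation}
Here $r$ is the interest rate and $\lambda$ is the market price of risk. A strategy is a progressively measurable pair $(\pi,\gamma)$ with $\gamma\ge0$ and $\int_t^T(|\pi|^2+\gamma)ds<\infty$. The vector $\pi$ is the volatility of the portfolio, and $\gamma$ is the ratio of consumption to wealth. Fix $T<\infty$ and $\theta\ge0$. The value function is
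\begin{equation}\label{e:value}
\sup_{\pi,\gamma}\ \EE\Big[\theta\int_t^TU(\gamma_sX_s)\,ds+U(X_T)\Big].
\end{equation}
When $\theta=0$ the integral is omitted, and we have the problem of terminal wealth. Put
\[
\cL=\tfrac12\tr\big((\sigma_1\sigma_1^T+\sigma_2\sigma_2^T)D_y^2\big)+b\cdot D_y,\qquad
U_\theta^*(p)=\sup_{c>0}\big(\theta U(c)-pc\big).
\]
The Bellman equation is
\begin{equation}\label{e:hjb}
V_t+\cL V+rxV_x+U_\theta^*(V_x)-\frac{|\lambda V_x+\sigma_1^TD_yV_x|^2}{2V_{xx}}=0,\qquad V(T,x,y)=U(x).
\end{equation}

Write $C_b^\infty$ for the functions that are bounded together with all their derivatives. We assume:
\begin{enumerate}
\item[(A1)] $\sigma_1,\sigma_2,\lambda,r$ and $Db$ belong to $C_b^\infty$.
\item[(A2)] $U\in C^\infty(0,\infty)$ and $U'>0$. The function $g(\xi)=\log U'(e^\xi)$ satisfies $g'\in C_b^\infty$ and $0<R_-\le-g'\le R_+$.
\end{enumerate}
The function $-g'$ is the relative risk aversion $-xU''/U'$. Every finite sum of power and logarithmic utilities satisfies (A2). Condition (A1) allows Ornstein--Uhlenbeck factors, degenerate factors and arbitrary correlations. It excludes an unbounded market price of risk, and we make no claim in that case.

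We work with
\[
q(t,\xi,y)=\log V_x(t,e^\xi,y),
\]
and $D$ denotes differentiation in $z=(\xi,y)$. In Section 3 we derive an equation for $q$ and regularize it. Solutions of the regularized equation are called $\eps$-solutions.

\begin{thm}\label{t:main}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}
\item For every $0<\eps\le1$ there is an $\eps$-solution $q=q_\eps$ on $[0,T]$. It satisfies
\begin{equation}\label{e:bounds}
|q-g|\le C_0,\qquad R_-\le-q_\xi\le R_+,\qquad |D^kq|\le C_k\quad(k\ge1),
\end{equation}
with constants independent of $\eps$.
\item Equation \eqref{e:hjb} has a unique solution $V\in C^\infty([0,T]\times(0,\infty)\times\RR^d)$ such that $V_x>0$, $V(t,1,y)$ is bounded, and $q$ obeys bounds of the form \eqref{e:bounds}. This solution is the value function \eqref{e:value}. As $\eps\to0$, $q_\eps\to q$ locally uniformly with all derivatives.
\end{enumerate}
\end{thm}

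The hard step is to go beyond bounded second derivatives of $V$. The equation has no diffusion in the wealth direction where the optimal portfolio vanishes, and it may be degenerate everywhere. The Evans--Krylov theorem is therefore not available. We replace it by an argument that uses the two conjugate variables together. Wealth is controlled only through $W^1$, and its Legendre conjugate only through $W^2$. Hence their variations are orthogonal martingales after a change of measure, up to lower-order terms. This orthogonality is the basis of \cite{KSi}. We combine it with Meyers' perturbation argument \cite{Me} to obtain a uniform H\"older estimate for $Dq$. Once $Dq$ has small oscillation, Bernstein's method gives all higher derivatives.

The next theorem verifies Merton's formula. Set
\begin{equation}\label{e:feedback}
\pi^*=-\frac{\lambda V_x+\sigma_1^TD_yV_x}{xV_{xx}},\qquad
\gamma^*=\frac{(U')^{-1}(V_x/\theta)}{x},\qquad
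\nu^*=\frac{\sigma_2^TD_yV_x}{V_x},
\end{equation}
with $\gamma^*=0$ if $\theta=0$.

\begin{thm}\label{t:feedback}
The functions $\pi^*,\gamma^*,\nu^*$ are smooth, and they are bounded together with all their derivatives in $(\log x,y)$. The system \eqref{e:state} with the feedback $(\pi^*,\gamma^*)$ has a unique strong solution, which gives the unique optimal strategy.
\end{thm}

Finally, we consider the dual problem. For a progressively measurable $\nu$ with $\int_t^T|\nu|^2ds<\infty$, let $P^\nu$ solve
\begin{equation}\label{e:deflator}
dP^\nu=P^\nu\big(-r\,ds-\lambda\cdot dW^1+\nu\cdot dW^2\big),\qquad P_t^\nu=p.
\end{equation}

\begin{cor}\label{c:dual}
The function $\psi(t,p,y)=\sup_{x>0}(V-px)$ is a smooth solution of the dual equation \eqref{e:dual}, and
\[
\psi(t,p,y)=\min_\nu\ \EE\Big[\int_t^TU_\theta^*(P_s^\nu)\,ds+U_1^*(P_T^\nu)\Big].
\]
The minimum is attained at a bounded $\nu$, for which $e^{\int_t^Tr\,ds}P_T^\nu/p$ is the density of an equivalent martingale measure.
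\end{cor}

Section 2 contains two maximum principles and a martingale estimate. In Section 3 we compute the partial Legendre transform and set up the regularization. The a priori estimates are in Section 4. Section 5 constructs the $\eps$-solutions, and Section 6 passes to the limit. Section 7 deals with verification and uniqueness. Theorems \ref{t:main} and \ref{t:feedback} are proved in Section 8, and Corollary \ref{c:dual} in Section 9.

\medskip
\noindent{\bf Tool and computational resource disclosure:} This text and its arguments were produced by an AI language model. No proof relies on a computer calculation.

\section{Preliminaries}

Consider, on $[t_0,T]\times\RR^{1+d}$, an operator
\[
\cQ=\partial_t+\tfrac12\tr(\Sigma\Sigma^TD^2)+B\cdot D
\]
with bounded coefficients. It obeys the chain rule
\begin{equation}\label{e:chain}
\cQ\chi(f)=\chi'(f)\cQ f+\tfrac12\chi''(f)|\Sigma^TDf|^2.
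\end{equation}
The bounds in the next lemma do not depend on the size of $\Sigma$ and $B$.

\begin{lem}\label{l:max}
Let $f,N,\Theta$ be smooth and bounded with bounded derivatives, and let $K\ge0$ be a constant.
\begin{enumerate}
\item If $\cQ f\ge-cf-K$ for a bounded function $c$, then $f\le e^{T\sup|c|}\big(\sup f(T,\cdot)^++KT\big)$.
\item Suppose $N\ge1$ and, for some function $\phi$,
\[
\cQ N\ge-\phi N,\qquad \cQ\Theta-\tfrac12|\Sigma^TD\Theta|^2\ge\phi-K.
\]
Then $\log N\le\sup\log N(T,\cdot)+\operatorname{osc}\Theta+KT$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the weak maximum principle for bounded functions. For (2), put $\Phi=\log N+\Theta$. By \eqref{e:chain},
\[
\cQ\Phi+\tfrac12\Sigma^TD(\log N-\Theta)\cdot\Sigma^TD\Phi\ge-K.
\]
The second term is a bounded drift, so (1) applies to $\Phi-\sup\Phi(T,\cdot)$.
\end{proof}

We now fix $[t,t_1]\subset[0,T]$ and use the filtration generated by the increments of $W$ after time $t$. For a process $f$, write $\overline f=\sup_{t\le s\le t_1}|f_s|$. The following facts are standard; see \cite[Chapter 4]{Ku} and \cite[Chapter VIII]{RY}.

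\begin{lem}\label{l:standard}
\begin{enumerate}
\item Let $Y^y$ solve a stochastic differential equation whose coefficients have bounded first and second derivatives. For every $n<\infty$,
\[
\big\|\overline{Y^{y+h}-Y^y}\big\|_{L^n}\le C|h|,\qquad
\big\|\overline{Y^{y+h}+Y^{y-h}-2Y^y}\big\|_{L^n}\le C|h|^2,
\]
where $C$ depends only on $n,T$, the dimensions and those bounds.
\item Let $\vartheta$ be progressively measurable with $|\vartheta|\le K$, and let $\QQ$ be the Girsanov measure under which $\tW=W-\int\vartheta\,ds$ is a Brownian motion. Every square integrable variable is the sum of its $\QQ$-mean and a stochastic integral against $\tW$. For two such measures and $1\le n<n'$, one has $\|\cdot\|_{L^n(\QQ)}\le C\|\cdot\|_{L^{n'}(\QQ')}$, with $C=C(n,n',K,T)$.
\end{enumerate}
\end{lem}

The next lemma adapts the argument of Meyers \cite{Me}. All norms are taken under a measure $\QQ$ as in Lemma \ref{l:standard}.

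\begin{lem}\label{l:meyers}
There are $n_0\in(2,4]$ and $C$, depending only on $R_\pm$, with the following property. Let
\[
\eta_s=\eta_t+F_s+\int_t^sa^1\cdot d\tW^1,\qquad
\kappa_s=\kappa_t+G_s+\int_t^sa^2\cdot d\tW^2,\qquad
\kappa_{t_1}=-R\,\eta_{t_1}+e.
\]
Assume that $\eta_t,\kappa_t$ are deterministic, that $a^1,a^2$ are bounded, and that $R$ is a random variable with values in $[R_-,R_+]$. Then for $2\le n\le n_0$,
\[
\|\overline\eta\|_n+\|\overline\kappa\|_n+\Big\|\Big(\int_t^{t_1}(|a^1|^2+|a^2|^2)\,ds\Big)^{1/2}\Big\|_n
\le C\big(|\eta_t|+\|\overline F\|_n+\|\overline G\|_n+\|e\|_n\big).
\]
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\QQ)$ onto the stochastic integrals against $\tW^1$. It annihilates constants and integrals against $\tW^2$. By Lemma \ref{l:standard}(2) and the inequalities of Doob and Burkholder--Davis--Gundy, its norm on $L^4$ is bounded by a universal constant. Its norm on $L^2$ is at most one. By the Riesz--Thorin theorem, we can choose $n_0>2$ so that
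\[
\|\Pi\|_{L^n\to L^n}\Big(1-\frac{R_-}{R_+}\Big)\le1-\frac{R_-}{2R_+}\qquad(2\le n\le n_0).
\]
Put $M=\int_t^{t_1}a^1\cdot d\tW^1$. Since $\Pi\kappa_{t_1}=\Pi G_{t_1}$, the terminal relation gives
\[
\Pi(RM)=\Pi\big(e-G_{t_1}-R(\eta_t+F_{t_1})\big).
\]
On the other hand,
\[
M=\Pi\big((1-R/R_+)M\big)+R_+^{-1}\Pi(RM).
\]
We absorb the first term on the right, and obtain the required bound for $\|M\|_n$. This bounds $\eta_{t_1}$, then $\kappa_{t_1}$, and then $\kappa_t+\int_t^{t_1}a^2\cdot d\tW^2$ in $L^n$. The mean of the last variable is $\kappa_t$. The inequalities of Doob and Burkholder--Davis--Gundy finish the proof.
\end{proof}

\section{The Bellman equation}

\subsection{Partial Legendre transform}

Suppose that $V$ is smooth, that $V_{xx}<0$, and that $x\mapsto V_x$ maps $(0,\infty)$ onto itself. Put $p=V_x$ and $\psi(t,p,y)=V-px$. The following computation is classical, see \cite{HP}. Compare also \cite[Section 4.2]{GJWX}.

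\begin{lem}\label{l:legendre}
The Bellman equation for $V$ is equivalent to
\begin{equation}\label{e:dual}
\psi_t+\cL\psi-rp\psi_p+U_\theta^*(p)+\tfrac12|\lambda|^2p^2\psi_{pp}-p\lambda\cdot\sigma_1^TD_y\psi_p
-\frac{|\sigma_2^TD_y\psi_p|^2}{2\psi_{pp}}=0.
\end{equation}
Moreover, $D_yq=-D_y\psi_p/(p\psi_{pp})$.
\end{lem}
\begin{proof}
Differentiating the definition of $\psi$ gives $\psi_t=V_t$, $D_y\psi=D_yV$, $\psi_p=-x$, and
\[
V_{xx}=-\frac1{\psi_{pp}},\qquad D_yV_x=-\frac{D_y\psi_p}{\psi_{pp}},\qquad
D_y^2V=D_y^2\psi-\frac{D_y\psi_p\otimes D_y\psi_p}{\psi_{pp}}.
\]
Insert these in \eqref{e:hjb}. The two terms containing $|\sigma_1^TD_y\psi_p|^2$ cancel.
\end{proof}

Thus the quotient in \eqref{e:hjb} involves only $\sigma_1$, and the one in \eqref{e:dual} only $\sigma_2$. The last term of \eqref{e:dual} is the minimum over $\nu$ of $\frac12|\nu|^2p^2\psi_{pp}+p\nu\cdot\sigma_2^TD_y\psi_p$, and it is attained at $\nu^*$.

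\subsection{The equation for the marginal value and regularization}

The graph of $q$ is the graph of the Legendre correspondence $x\leftrightarrow p$ in logarithmic coordinates. An equation for $q$ was used in \cite{NZ}. We write it in a form that includes a regularization.

Fix $\chi\in C_c^\infty(\RR^d)$ with $\chi=1$ near $0$. For $0\le\eps\le1$, put
\[
b^\eps(y)=\chi(\eps y)b(y),\qquad
\Sigma_2(y)=\begin{pmatrix}0&\eps&0\\ \sigma_2&0&\eps I_d\end{pmatrix}.
\]
The derivatives of $b^\eps$ of each positive order are bounded independently of $\eps$. The first row of $\Sigma_2$ is a constant vector, which we call $\tau$. For a function $q$ with $q_\xi<0$, define
\begin{equation}\label{e:controls}
\begin{gathered}
\pi=-\frac{\lambda+\sigma_1^TD_yq}{q_\xi},\qquad \nu=\Sigma_2^TDq,\qquad
\gamma=\exp\big(g^{-1}(q-\log\theta)-\xi\big),\\
\Sigma_1=\begin{pmatrix}\pi^T\\ \sigma_1\end{pmatrix},\qquad \Sigma=(\Sigma_1,\Sigma_2),\\
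\mu=r+\pi\cdot\lambda-\tfrac12|\pi|^2-\gamma,\qquad \rho=r+\tfrac12|\lambda|^2+\tfrac12|\nu|^2.
\end{gathered}
\end{equation}
If $\theta=0$ we set $\gamma=0$. Note that
\begin{equation}\label{e:foc}
\Sigma_1^TDq=-\lambda.
\end{equation}
Let $\cP=\partial_t+\frac12\tr(\Sigma\Sigma^TD^2)+\mu\partial_\xi+b^\eps\cdot D_y$, and consider
\begin{equation}\label{e:eps}
(*_\eps)\qquad \cP q+\rho=0,\qquad q(T,\cdot)=g.
\end{equation}

\begin{defn}
For $\eps>0$, an $\eps$-solution on $[t_0,T]$ is a solution of \eqref{e:eps} such that $q-g\in C_b^\infty([t_0,T]\times\RR^{1+d})$ and $\sup q_\xi<0$.
\end{defn}

\begin{lem}\label{l:marginal}
Let $\eps=0$, let $q$ be smooth with $q_\xi<0$, and put $P(t,x,y)=e^{q(t,\log x,y)}$ and
\[
\cH(t,x,y)=rxP+U_\theta^*(P)-\frac{|\lambda P+\sigma_1^TD_yP|^2}{2P_x}.
\]
Then $P_t+\cL P+\partial_x\cH=P(\cP q+\rho)$.
\end{lem}
\begin{proof}
The last term of $\cH$ is the maximum over $\pi$ of
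\[
\tfrac12|\pi|^2x^2P_x+x\pi\cdot(\lambda P+\sigma_1^TD_yP).
\]
The maximizer is the $\pi$ of \eqref{e:controls}, and it satisfies $\pi xP_x+\lambda P+\sigma_1^TD_yP=0$. Also $(U_\theta^*)'(P)=-x\gamma$. Therefore
\[
\partial_x\cH=\tfrac12|\pi|^2x^2P_{xx}+x\pi\cdot\sigma_1^TD_yP_x+(r+\pi\cdot\lambda-\gamma)xP_x+rP.
\]
So $P_t+\cL P+\partial_x\cH=\cP e^q+re^q$. Now use \eqref{e:chain} and \eqref{e:foc}.
\end{proof}

Let $q$ be an $\eps$-solution, and enlarge $W^2$ by $1+d$ independent components. Let $Z=(\xi,Y)$ solve $dZ=(\mu,b^\eps)\,ds+\Sigma\,dW$, whose coefficients are bounded and Lipschitz. Put $Q_s=q(s,Z_s)$. By It\^o's formula, \eqref{e:foc} and \eqref{e:eps},
\begin{equation}\label{e:system}
d\xi=\mu\,ds+\pi\cdot dW^1+\tau\cdot dW^2,\qquad
dQ=-\rho\,ds-\lambda\cdot dW^1+\nu\cdot dW^2.
\end{equation}
The equation for $Y$ involves neither $\xi$ nor $q$. For $\eps=0$, the processes $e^\xi$ and $e^Q$ are the controlled diffusions of \eqref{e:hjb} and \eqref{e:dual}, and \eqref{e:system} is the forward-backward system of \cite{HHIRZ}.

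\section{A priori estimates for $\eps$-solutions}

Throughout this section $q$ is an $\eps$-solution on $[t_0,T]$, and we write $b$ for $b^\eps$. The constants $c,C>0$ depend only on $T,\theta$, the dimensions and the bounds in (A1) and (A2). They do not depend on $\eps$ or $t_0$. The index $0$ refers to the variable $\xi$.

\subsection{$C^0$ estimate and risk aversion}

We first compute the linearization. If $Dq$ varies by $\zeta$, then $\pi$ varies by $-\Sigma_1^T\zeta/q_\xi$ and $\nu$ by $\Sigma_2^T\zeta$. The derivative of $\frac12\tr(\Sigma\Sigma^TD^2q)+\mu q_\xi$ with respect to $\pi$ is $\Sigma_1^TDq_\xi+(\lambda-\pi)q_\xi$. Apart from the zeroth-order term coming from $\gamma$, the linearized operator is therefore
\begin{equation}\label{e:lin}
\cP'=\cP+\beta\cdot\Sigma^TD,\qquad
\beta=\Big(-\frac{\Sigma_1^TDq_\xi}{q_\xi}+\pi-\lambda,\ \nu\Big).
\end{equation}

\begin{lem}\label{l:c0}
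We have $|q-g|\le C$, $\gamma\le C$ and $R_-\le-q_\xi\le R_+$.
\end{lem}
\begin{proof}
Write the equation as $q_t+\mathcal F(y,Dq,D^2q)-\gamma q_\xi=0$, and put $v=q-g$. The mean value theorem in the gradient variable gives an operator $\cQ$ as in Section 2 with
\[
\cQ v=-\mathcal F(y,Dg,D^2g)+\gamma g'.
\]
Since $D_yg=0$ and $|g'|\ge R_-$, the first term is bounded by $C$. The second is nonpositive. Lemma \ref{l:max}(1) gives $v\ge-C$. As $g^{-1}$ is decreasing and Lipschitz, it follows that $\gamma\le C$. Then $\cQ v\ge-C$, and so $v\le C$.

Put $R=-q_\xi$. Differentiating the equation in $\xi$ gives
\begin{equation}\label{e:R}
\cP'R=\gamma R\Big(\frac R{R_1}-1\Big),\qquad R_1=-g'\big(g^{-1}(q-\log\theta)\big)\in[R_-,R_+],
\end{equation}
where the right side is zero if $\theta=0$. Hence
\[
\cP'(R-R_+)\ge\frac{\gamma R}{R_+}(R-R_+),\qquad
\cP'(R_--R)\ge\frac{\gamma R}{R_-}(R_--R).
\]
Lemma \ref{l:max}(1), with $K=0$, proves the last assertion.
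\end{proof}

If $\theta>0$, then $\log\gamma$ is bounded. After cutting off the exponential in \eqref{e:controls}, we may thus regard $\gamma$ as a fixed $C_b^\infty(\RR^2)$ function of $(\xi,q)$.

\subsection{Mixed Hessian estimate}

By Lemma \ref{l:legendre}, the next estimate reads $|D_y\psi_p|^2/\psi_{pp}\le Cp^2\psi_{pp}$ in the dual variables. It is the counterpart of the quotient estimate in \cite[Section 4.4]{GJWX}.

\begin{prop}\label{p:mixed}
We have $|D_yq|\le C$. In particular, $\pi,\nu,\Sigma,\mu,\rho$ are bounded by $C$.
\end{prop}
\begin{proof}
Set
\[
N=1+|D_yq|^2,\qquad \Lambda=1+|\pi|+|\nu|,\qquad
S_0=|\Sigma^TDq_\xi|,\qquad S^2=\sum_{j=1}^d|\Sigma^TDq_j|^2.
\]
Differentiate the equation in $y_j$. At fixed $Dq$, the $y_j$-derivatives of $\pi$ and $\nu$ are $O(N^{1/2})$. They are multiplied by $\Sigma_1^TDq_\xi+(\lambda-\pi)q_\xi$ and by $\nu$, respectively. The derivatives of the last $d$ rows of $\Sigma$ contribute $O(S)$. The remaining derivatives of $b,r,\lambda,\gamma$ contribute $O(N^{1/2}+\Lambda)$. Hence
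\[
|\cP'q_j|\le CS+CN^{1/2}(S_0+\Lambda),
\]
and so
\begin{equation}\label{e:N}
\cP'N=S^2+2\sum_{j=1}^dq_j\cP'q_j\ge-C(S_0+\Lambda)N.
\end{equation}

We next construct a weight. For $v=q-g$ we have $|\cP v|\le C\Lambda^2$ and
\[
\Sigma^TDv=(-\lambda-g'\pi,\ \nu-g'\tau),\qquad
c\Lambda^2-C\le|\Sigma^TDv|^2\le C\Lambda^2.
\]
Since $|\beta|\le C(S_0+\Lambda)$, we get $|\cP'v|\le C(\Lambda^2+S_0^2)$. For a large fixed $A$, \eqref{e:chain} and Lemma \ref{l:c0} give
\[
\cP'e^{Av}\ge c\Lambda^2-CS_0^2-C.
\]
By \eqref{e:R}, $\cP'q_\xi^2\ge S_0^2-C$. Thus, for a large fixed $A'$, the bounded function $\Theta_0=e^{Av}+A'q_\xi^2$ satisfies
\[
\cP'\Theta_0\ge c(\Lambda^2+S_0^2)-C,\qquad |\Sigma^TD\Theta_0|^2\le C(\Lambda^2+S_0^2).
\]
Take $\Theta=\delta\Theta_0$ with a small fixed $\delta>0$. Then
\[
\cP'\Theta-\tfrac12|\Sigma^TD\Theta|^2\ge\tfrac12c\delta(\Lambda^2+S_0^2)-C.
\]
The right side is quadratic in $(S_0,\Lambda)$, whereas the coefficient in \eqref{e:N} is linear. Lemma \ref{l:max}(2) therefore bounds $N$.
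\end{proof}

\subsection{H\"older estimate}

Write $[\,\cdot\,]_\alpha$ for the H\"older seminorm on $\RR^{1+d}$. Fix $\alpha\in(0,1)$ with $2+2\alpha<n_0$, where $n_0$ is given by Lemma \ref{l:meyers}.

\begin{prop}\label{p:holder}
We have $[Dq(t,\cdot)]_\alpha\le C$ for all $t\in[t_0,T]$.
\end{prop}
\begin{proof}
It is enough to find $\ell>0$, independent of $\eps$ and $t_0$, such that
\begin{equation}\label{e:step}
[Dq(t,\cdot)]_\alpha\le C(1+A),\qquad A=[Dq(t_1,\cdot)]_\alpha,
\end{equation}
whenever $t_0\le t\le t_1\le T$ and $t_1-t\le\ell$. We can then iterate a bounded number of times, starting from $q(T,\cdot)=g$.

Fix $z$ and $|h|\le1$. Let $Z^0,Z^+,Z^-$ start at time $t$ from $z,z+h,z-h$, driven by the same $W$. For a quantity $f$ evaluated along these processes, write
\[
\Delta^\pm f=f^\pm-f^0,\qquad \Delta^2f=\Delta^+f+\Delta^-f.
\]
All Girsanov kernels below are bounded by $C$, by Proposition \ref{p:mixed}.

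\medskip
\noindent\textbf{Step 1. First differences.}
Fix a sign and write $\Delta=\Delta^\pm$. Let $\QQ^\pm$ be the Girsanov measure for
\[
d\tW^1=dW^1-\Big(\frac{\pi^\pm+\pi^0}2-\lambda^0\Big)ds,\qquad
d\tW^2=dW^2-\frac{\nu^\pm+\nu^0}2\,ds.
\]
Subtract the systems \eqref{e:system}. The term $\tau\cdot dW^2$ cancels, and we obtain
\begin{align*}
d\Delta\xi&=\Delta\pi\cdot d\tW^1+\big(\Delta r+\pi^\pm\cdot\Delta\lambda-\Delta\gamma\big)ds,\\
d\Delta Q&=\Delta\nu\cdot d\tW^2-\Delta\lambda\cdot dW^1-\Delta\big(r+\tfrac12|\lambda|^2\big)ds.
\end{align*}
By Lemma \ref{l:c0} and Proposition \ref{p:mixed}, at time $t_1$ we have
\[
\Delta Q=-R\,\Delta\xi+e,\qquad R\in[R_-,R_+],\qquad |e|\le C|\Delta Y|.
\]
This is the setting of Lemma \ref{l:meyers}, with $\eta=\Delta\xi$, $\kappa=\Delta Q$, $a^1=\Delta\pi$ and $a^2=\Delta\nu$. The processes $F$ and $G$ collect the remaining terms. The functions $r,\lambda$ depend only on $Y$, and $|\Delta\gamma|\le C(|\eta|+|\kappa|)$. By Lemma \ref{l:standard}, in $L^{n_0}(\QQ^\pm)$,
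\[
\|\overline F\|+\|\overline G\|+\|e\|\le C|h|+C\ell\big(\|\overline\eta\|+\|\overline\kappa\|\big).
\]
All these norms are finite, so for small $\ell$ the last term can be absorbed. Put
\[
J_\pm=\overline{\Delta^\pm\xi}+\overline{\Delta^\pm Q}+\overline{\Delta^\pm Y}
+\Big(\int_t^{t_1}\big(|\Delta^\pm\pi|^2+|\Delta^\pm\nu|^2\big)ds\Big)^{1/2}.
\]
We have shown that $\|J_\pm\|_{L^{n_0}(\QQ^\pm)}\le C|h|$.

\medskip
\noindent\textbf{Step 2. Second differences.}
Now let $\QQ$ be the Girsanov measure for
\[
d\tW^1=dW^1-(\pi^0-\lambda^0)\,ds,\qquad d\tW^2=dW^2-\nu^0\,ds,
\]
and put $J=J_++J_-$. Since $2+2\alpha<n_0$, Step 1 and Lemma \ref{l:standard}(2) give
\begin{equation}\label{e:J}
\|J^{1+\alpha}\|_{L^2(\QQ)}\le C|h|^{1+\alpha}.
\end{equation}
From \eqref{e:system},
\begin{align*}
d\Delta^2\xi&=\Delta^2\pi\cdot d\tW^1+\Big(\Delta^2r+\pi^0\cdot\Delta^2\lambda-\Delta^2\gamma
+\sum_\pm\big(\Delta^\pm\pi\cdot\Delta^\pm\lambda-\tfrac12|\Delta^\pm\pi|^2\big)\Big)ds,\\
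d\Delta^2Q&=\Delta^2\nu\cdot d\tW^2-\Delta^2\lambda\cdot dW^1
-\Big(\Delta^2\big(r+\tfrac12|\lambda|^2\big)+\tfrac12\sum_\pm|\Delta^\pm\nu|^2\Big)ds.
\end{align*}
We apply Lemma \ref{l:meyers} with $n=2$, $\eta=\Delta^2\xi$ and $\kappa=\Delta^2Q$. Here $\eta_t=0$. There are four kinds of error terms.
\begin{enumerate}
\item The terms containing second differences of $r,\lambda,|\lambda|^2$ have norm at most $C|h|^2$, by Lemma \ref{l:standard}.
\item Since $\pi,\nu,\lambda$ are bounded, the absolute values of the two sums over $\pm$ have time integral at most $C\min(1,J^2)\le CJ^{1+\alpha}$.
\item Since $\gamma\in C_b^\infty(\RR^2)$, we have $|\Delta^2\gamma|\le C(|\eta|+|\kappa|+J^{1+\alpha})$.
\item At time $t_1$, Taylor's formula gives $\kappa=q_\xi(t_1,Z^0)\,\eta+e$, where $|e|\le C|\Delta^2Y|+CAJ^{1+\alpha}$.
\end{enumerate}
By \eqref{e:J}, in $L^2(\QQ)$,
\[
\|\overline F\|+\|\overline G\|+\|e\|\le C(1+A)|h|^{1+\alpha}+C\ell\big(\|\overline\eta\|+\|\overline\kappa\|\big).
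\]
Decrease $\ell$, independently of $A$, to absorb the last term. The resulting bound on $|\kappa_t|$ is
\[
|q(t,z+h)+q(t,z-h)-2q(t,z)|\le C(1+A)|h|^{1+\alpha}.
\]
For a bounded function, such a bound on second differences implies the corresponding $C^{1,\alpha}$ bound \cite[Chapter V, Section 4]{St}. Applying this to $q-g$ proves \eqref{e:step}.
\end{proof}

\subsection{Second-order estimate}

For an ordered tuple $I$ of indices in $\{0,\dots,d\}$, let $q_I$ be the corresponding derivative. Set
\[
H_k^2=\sum_{|I|=k}q_I^2,\qquad \Gamma_k^2=\sum_{|I|=k-1}|\Sigma^TDq_I|^2,\qquad \Gamma=1+\Gamma_2.
\]
Then $\Gamma_k\le CH_k$, and
\begin{equation}\label{e:bochner}
\cP H_k^2=\Gamma_{k+1}^2+2\sum_{|I|=k}q_I\cP q_I.
\end{equation}
Let $\bu=(\pi,\nu,\gamma)$. Differentiate $k$ times the identity $\pi q_\xi+\sigma_1^TD_yq=-\lambda$ and the definitions of $\nu$ and $\gamma$. Derivatives of $q$ of order $k+1$ occur only in the combinations $\Sigma^TDq_I$. Hence, provided $H_j\le C$ for $j<k$,
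\begin{equation}\label{e:u}
|D^k\bu|\le C\Big(1+H_k+\Gamma_{k+1}+\sum_{j=1}^{k-1}|D^j\pi|\,H_{k+1-j}\Big).
\end{equation}
We will also use that $\Sigma,\mu,\rho$ are polynomials of degree at most two in $\bu$, with coefficients in $C_b^\infty(\RR^d)$.

\begin{lem}\label{l:second}
We have $|\cP q_j|\le C\Gamma^2$ for $0\le j\le d$. Moreover, for a constant $C_*$ independent of $\eps$ and $t_0$,
\begin{equation}\label{e:H2}
\cP H_2^2\ge\tfrac12\Gamma_3^2-C_*\Gamma^2(1+H_2^2).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{e:u}, $|D\bu|\le C\Gamma$ and $|D^2\bu|\le C(\Gamma_3+\Gamma(1+H_2))$. One differentiation of \eqref{e:eps} gives
\[
-\cP q_j=\tr(\Sigma_{,j}\Sigma^TD^2q)+\mu_{,j}q_\xi+b_{,j}\cdot D_yq+\rho_{,j}=O(\Gamma^2),
\]
where a comma denotes a total derivative. After a second differentiation, the terms coming from the trace are
\[
\tr(\Sigma_{,i}\Sigma^TD^2q_j),\quad \tr(\Sigma_{,j}\Sigma^TD^2q_i),\quad
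\tr(\Sigma_{,i}\Sigma_{,j}^TD^2q),\quad \tr(\Sigma_{,ij}\Sigma^TD^2q).
\]
The first two are $O(\Gamma\Gamma_3)$, the third is $O(\Gamma^2H_2)$, and the fourth is $O(\Gamma(1+|D^2\bu|))$. The terms coming from $\mu,b,\rho$ are $O(|D^2\bu|+\Gamma^2+\Gamma H_2)$. Thus
\[
|\cP q_{ij}|\le C\big(\Gamma\Gamma_3+\Gamma^2(1+H_2)\big).
\]
Now \eqref{e:H2} follows from \eqref{e:bochner} and Young's inequality.
\end{proof}

The coefficient in \eqref{e:H2} is quadratic in $\Gamma$, so the weight must have small oscillation. This is where Proposition \ref{p:holder} is used. The device goes back to Ladyzhenskaya and Ural'tseva, see \cite{LSU}. Let $q^\delta=q*\chi_\delta$ be a standard mollification in $z$ at scale $\delta\le1$.

\begin{lem}\label{l:mollify}
We have $|Dq-Dq^\delta|\le C\delta^\alpha$ and $|D^2q^\delta|+|\cP q_j^\delta|\le C_\delta$, with $C_\delta$ independent of $\eps$ and $t_0$.
\end{lem}
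\begin{proof}
The first bound follows from Proposition \ref{p:holder}. Spatial derivatives of $q^\delta$ are bounded by Proposition \ref{p:mixed}. It remains to bound $(\partial_t+b\cdot D_y)q_j^\delta$. The definition of $\pi$ gives
\[
\tfrac12|\pi|^2q_{\xi\xi}+\pi\cdot\sigma_1^TD_yq_\xi=-\tfrac12\partial_\xi\big(|\pi|^2q_\xi\big).
\]
The other second-order terms in $\cP q$ have coefficients depending only on $y$. Therefore
\[
(\partial_t+b\cdot D_y)q=\operatorname{div}f+f_0,\qquad |f|+|f_0|\le C.
\]
Mollify this identity. The commutator is
\[
b\cdot D_yq^\delta-(b\cdot D_yq)^\delta=\int\big(b(y)-b(y')\big)\cdot D_yq(t,z')\,\chi_\delta(z-z')\,dz'.
\]
Its gradient in $z$ is bounded, because $Db$ and $Dq$ are bounded. So the gradient of $(\partial_t+b\cdot D_y)q^\delta$ is at most $C_\delta$. It differs from $(\partial_t+b\cdot D_y)Dq^\delta$ by a bounded term.
\end{proof}

\begin{prop}\label{p:second}
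We have $H_2\le C$.
\end{prop}
\begin{proof}
Put $w=q-q^\delta$. By Lemmas \ref{l:second} and \ref{l:mollify},
\begin{align*}
\cP|Dw|^2&=|\Sigma^TD^2w|^2+2\sum_jw_j\cP w_j\ge\big(\tfrac14-C\delta^\alpha\big)\Gamma^2-C_\delta,\\
\big|\Sigma^TD|Dw|^2\big|^2&\le4|Dw|^2|\Sigma^TD^2w|^2\le C\delta^{2\alpha}\Gamma^2+C_\delta.
\end{align*}
Let $\Theta=8C_*|Dw|^2$. For a small fixed $\delta$, we obtain
\[
\cP\Theta-\tfrac12|\Sigma^TD\Theta|^2\ge C_*\Gamma^2-C.
\]
In view of \eqref{e:H2}, Lemma \ref{l:max}(2) applies with $N=1+H_2^2$ and $\phi=C_*\Gamma^2$.
\end{proof}

\subsection{Higher order estimates}

\begin{prop}\label{p:higher}
For every $k\ge3$, we have $H_k\le C_k$.
\end{prop}
\begin{proof}
Assume that $H_j\le C$ for $j<k$. Constants may now depend on $k$. By \eqref{e:u} and induction on $j$,
\[
|D^j\bu|\le C\quad(j\le k-2),\qquad |D^{k-1}\bu|\le C(1+\Gamma_k),\qquad |D^k\bu|\le C(1+H_k+\Gamma_{k+1}).
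\]
Since $2(k-1)>k$, the same bounds hold for the derivatives of $\Sigma,\mu,\rho$.

Differentiate \eqref{e:eps} along a tuple $I$ of length $k$. Besides $\cP q_I$, the trace produces terms
\[
\tr\big(\Sigma_{,I_1}\Sigma_{,I_2}^TD^2q_{I_3}\big),\qquad |I_1|+|I_2|+|I_3|=k,\quad |I_3|<k.
\]
Suppose first that one of $I_1,I_2$ is empty and the other has length $j$. The term is then at most $C|D^j\Sigma|\,\Gamma_{k+2-j}$. This is $O(\Gamma_{k+1})$ for $j=1$, $O(1+\Gamma_k^2)$ for $j=2$, and $O(1+H_k+\Gamma_{k+1})$ for $j\ge3$. Suppose next that neither is empty. Then $|I_1|,|I_2|\le k-1$ and $|I_3|\le k-2$, and at most one of these is an equality. So the term is $O(1+H_k)$. The terms coming from $\mu,b,\rho$ are $O(1+H_k+\Gamma_{k+1})$. Altogether,
\[
|\cP q_I|\le C\big(1+H_k+\Gamma_k^2+\Gamma_{k+1}\big).
\]
By \eqref{e:bochner}, for some constant $C'$,
\begin{equation}\label{e:Hk}
\cP H_k^2\ge\tfrac12\Gamma_{k+1}^2-C'\big(1+H_k^2+H_k\Gamma_k^2\big).
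\end{equation}
The same inequality at order $k-1$, or \eqref{e:H2} if $k=3$, gives
\[
\cP H_{k-1}^2\ge\tfrac12\Gamma_k^2-C.
\]
Let $L$ be the supremum of $H_k$ over $[t_0,T]\times\RR^{1+d}$, which is finite. The function $f=H_k^2+2C'LH_{k-1}^2$ satisfies
\[
\cP f\ge-C'f-C(1+L),\qquad f(T,\cdot)\le C(1+L).
\]
Lemma \ref{l:max}(1) gives $L^2\le C(1+L)$, and hence $L\le C$.
\end{proof}

\section{Existence of $\eps$-solutions}

\begin{prop}\label{p:exist}
For every $0<\eps\le1$, there is an $\eps$-solution on $[0,T]$, and it satisfies \eqref{e:bounds}.
\end{prop}
\begin{proof}
In reversed time, \eqref{e:eps} is a quasilinear parabolic equation for $v=q-g$, with $\Sigma\Sigma^T\ge\eps^2I$. Its coefficients are smooth functions of $(z,v,Dv)$. They are bounded with all derivatives on each set
\[
\{|v|+|Dv|\le K,\ v_\xi+g'\le-R_-/2\}.
\]
We use the standard short-time existence theorem for such equations (\cite[Chapter 8]{Lu}, with the Schauder estimates of \cite[Chapter IV]{LSU}). For a datum $v\in C_b^\infty$ with $v_\xi+g'\le-R_-$, it gives a $C_b^\infty$ solution with $v_\xi+g'\le-R_-/2$. The length of the time interval depends only on the coefficients and on a $C^3$ bound for the datum.

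Start from $v(T,\cdot)=0$. By Section 4, every $\eps$-solution on an interval $[t_0,T]$ satisfies \eqref{e:bounds} with constants independent of $t_0$. It can therefore be extended by a step of fixed length. After finitely many steps we reach $t=0$.
\end{proof}

\section{Approximation of the solution by $\eps$-solutions}

\begin{prop}\label{p:limit}
Every sequence $\eps_j\to0$ has a subsequence along which $q_{\eps_j}$ converges locally uniformly with all derivatives. The limit $q$ satisfies \eqref{e:bounds}. There is a smooth solution $V$ of \eqref{e:hjb} such that $V_x=e^q$ and $V(t,1,y)$ is bounded.
\end{prop}
\begin{proof}
Equation \eqref{e:eps} expresses time derivatives in terms of spatial ones. By \eqref{e:bounds}, all derivatives of $q_\eps$ are locally bounded, uniformly in $\eps$. The Arzel\`a--Ascoli theorem gives a smooth limit $q$, which solves $(*_0)$ and satisfies \eqref{e:bounds}.

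Define $P$ and $\cH$ as in Lemma \ref{l:marginal}, so that $P_t+\cL P+\partial_x\cH=0$. The function $\cH(t,1,y)$ is smooth, and it is bounded with all its $y$-derivatives. Put
\[
u(t,y)=\EE\int_t^T\cH(s,1,Y_s)\,ds,\qquad Y_t=y.
\]
By the differentiability of stochastic flows and Kolmogorov's backward equation (\cite[Chapter 4]{Ku}, \cite[Chapter 2]{Kr}), $u$ is bounded, smooth in $y$, and solves
\[
u_t+\cL u+\cH(t,1,y)=0.
\]
This equation shows that $u$ is also smooth in $t$. Set
\[
V(t,x,y)=U(1)+u(t,y)+\int_1^xP(t,x',y)\,dx'.
\]
Then $V(T,\cdot)=U$ and
\[
V_t+\cL V=-\cH(t,1,y)-\int_1^x\partial_x\cH\,dx'=-\cH(t,x,y),
\]
which is \eqref{e:hjb}.
\end{proof}

\section{Verification and uniqueness}

\begin{prop}\label{p:verify}
Let $V$ be a smooth solution of \eqref{e:hjb} such that $V_x>0$, $V(t,1,y)$ is bounded, and $q$ obeys bounds of the form \eqref{e:bounds}. Then $V$ is the value function, and the conclusions of Theorem \ref{t:feedback} hold.
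\end{prop}
\begin{proof}
By Lemma \ref{l:marginal}, $q$ solves $(*_0)$. The functions \eqref{e:feedback} are those of \eqref{e:controls} with $\eps=0$, so \eqref{e:bounds} bounds them and their derivatives in $(\xi,y)$. The closed-loop system for $(\log X,Y)$ has Lipschitz coefficients, hence a unique strong solution. Write $X^*$ for its wealth process. The drift and volatility of $\log X^*$ are bounded, so $\sup X^*$ and $\sup1/X^*$ have moments of all orders.

By It\^o's formula and \eqref{e:hjb}, the process
\[
V(s,X_s^*,Y_s)+\theta\int_t^sU(\gamma^*X^*)\,ds'
\]
is a local martingale. We have $|V|\le C(x^C+x^{-C})$, and $\log\gamma^*$ is bounded if $\theta>0$. Hence this process is dominated by an integrable variable and is a martingale. Thus $V(t,x,y)$ is the expected utility of $(\pi^*,\gamma^*)$.

Let $P_s=V_x(s,X_s^*,Y_s)$. By \eqref{e:system}, $P$ solves \eqref{e:deflator} with $\nu=\nu^*$. For any strategy $(\pi,\gamma)$, the process
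\begin{equation}\label{e:budget}
P_sX_s+\int_t^sP\gamma X\,ds'
\end{equation}
is a nonnegative local martingale, hence a supermartingale. For $(\pi^*,\gamma^*)$ it is a martingale, by the moment bounds. We have $U'(X_T^*)=P_T$, and $\theta U'(\gamma^*X^*)=P$ if $\theta>0$. Concavity gives
\begin{multline*}
\theta\int_t^TU(\gamma X)\,ds+U(X_T)\le\theta\int_t^TU(\gamma^*X^*)\,ds+U(X_T^*)\\
+\int_t^TP(\gamma X-\gamma^*X^*)\,ds+P_T(X_T-X_T^*).
\end{multline*}
This also holds for $\theta=0$, since then $\gamma^*=0$. The right side is integrable, and its second line has nonpositive expectation. So $(\pi^*,\gamma^*)$ is optimal and $V$ is the value function.

If $(\pi,\gamma)$ is also optimal, equality holds throughout. Then $X_T=X_T^*$, $\gamma X=\gamma^*X^*$ almost everywhere, and \eqref{e:budget} is a martingale. Taking conditional expectations gives $X=X^*$. Hence $(\pi,\gamma)=(\pi^*,\gamma^*)$ almost everywhere.
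\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:feedback}}

\begin{proof}
Part (1) of Theorem \ref{t:main} is Proposition \ref{p:exist}. Proposition \ref{p:limit} gives a solution $V$ in the stated class. By Proposition \ref{p:verify}, every solution in this class equals the value function, so $V$ is unique. In particular, all subsequential limits of $q_\eps$ coincide, and the whole family converges. Theorem \ref{t:feedback} is contained in Proposition \ref{p:verify}.
\end{proof}

\section{The dual problem}

\begin{proof}[Proof of Corollary \ref{c:dual}]
By \eqref{e:bounds}, $x\mapsto V_x$ is a diffeomorphism of $(0,\infty)$. So $\psi$ is smooth, and it solves \eqref{e:dual} by Lemma \ref{l:legendre}.

Given $p$, choose $x$ with $V_x(t,x,y)=p$, and let $X^*$ be the optimal wealth from $x$. For any $\nu$, the process $P^\nu X^*+\int P^\nu\gamma^*X^*ds$ is a nonnegative supermartingale starting from $px$. The definition of $U_\theta^*$ therefore gives
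\[
\EE\Big[\int_t^TU_\theta^*(P_s^\nu)\,ds+U_1^*(P_T^\nu)\Big]\ge V(t,x,y)-px=\psi(t,p,y).
\]
For $\nu_s=\nu^*(s,X_s^*,Y_s)$ we have $P^\nu=P$, and equality holds by the proof of Proposition \ref{p:verify}. Since $\lambda$ and $\nu^*$ are bounded, $e^{\int_t^sr\,ds'}P_s/p$ is a positive martingale. Under the measure it defines, $W^1+\int\lambda\,ds$ is a Brownian motion, so this is an equivalent martingale measure.
\end{proof}

\end{document}
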